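\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,geometry}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathbb F}
\newcommand{\D}{\mathcal D}
\newcommand{\U}{\mathcal U}
\newcommand{\N}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{Non-uniqueness of the reconstruction threshold in reversible Markov models on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a reversible Markov chain on a finite set run down a binary tree whose edges have length $t$. Mossel, Roch and Sly left open whether there is always a single critical length, below which the root can be reconstructed from distant generations and above which it cannot. We show that the answer is negative. There are a symmetric rate matrix and lengths $t_1<t_2$ such that reconstruction is impossible at $t_1$ and possible at $t_2$. For this matrix, recovering a complete binary phylogeny requires polynomially many sites at $t_1$, whereas logarithmically many suffice at $t_2$. We first obtain the phenomenon for a filter in a known random environment. We then hide the environment, estimate it from the observations, and use forgetting to control the plug-in filter uniformly in the depth.
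\end{abstract}

\section{Introduction}
\subsection{Context and motivations}
In the general time-reversible model of molecular evolution, a character crosses a branch of length $t$ according to $e^{tQ}$, where $Q$ is a reversible rate matrix. The reconstruction problem asks whether a remote generation retains information on the state of the root. The answer governs the amount of data needed to infer the tree itself, see \cite{DMR,M04,MRS11}.

On the binary tree, reconstruction is possible when $2e^{-2\lambda t}>1$, where $\lambda$ is the spectral gap of $Q$ \cite{KS,MP}. This Kesten--Stigum bound is sharp for the symmetric two-state model \cite{BRZ,EKPS}, and recent preprints establish its sharpness for the symmetric models with three and four states \cite{O3,O4}. It is not sharp for symmetric models with five or more states, nor for very asymmetric two-state models \cite{M01,Sly}. In all these examples there is a unique critical length, even when its value is unknown \cite{M01}. For every $Q$, there is also a unique critical length for reconstruction from the census of a generation \cite{MP} and for reconstruction from very noisy observations \cite{JM}.

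It is natural to expect the same for reconstruction itself. Increasing $t$ decreases every nontrivial eigenvalue of $e^{tQ}$, and it decreases the information that a child carries about its parent. However, the added noise acts between the branchings, so that the data processing inequality does not apply. Mossel, Roch and Sly \cite[Sections 1 and 4]{MRS11} point out that uniqueness of the threshold is not known for general reversible $Q$, and they state their results in terms of a threshold ``if it exists''. To our knowledge the question has remained open.

\subsection{Contribution}
We give a counterexample. Its construction has two parts.
\begin{enumerate}[-]
\item We first consider a tree whose edges carry random linear operations that are revealed to the observer. The filter then reduces to a recursion on ranks, a truncated version of the Derrida--Retaux recursion \cite{DR}. We design a reversible environment in which the rank vanishes at $t_1$ and survives at some $t_2>t_1$.
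\item We then remove the side information by a plug-in strategy, similar in outline to the one that De Castro, Gassiat and Le Corff \cite{DGL} analyze for hidden Markov models. In that work, the unknown parameters are recovered from three conditionally independent views and inserted in the filtering recursion. Forgetting then gives an error bound that is uniform in time. Here the unknown parameters are the operations on the edges, they are read off a group action, and tolerance to lost descendants gives a bound that is uniform in the depth.
\end{enumerate}
Inference on trees with estimated parameters is studied in \cite{MRS13} in the Kesten--Stigum regime, which our example lies outside. Channels built from secret sharing were used in \cite{M01,MP} to beat the spectral bound, and channels built from noncommutative groups appear in \cite{MMS}. Our tolerance to a few lost descendants is close to the diluted trees of \cite{M01}.

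\subsection{Outline of the paper}
Section~\ref{sec:main} states two preliminary propositions and derives the main results from them. Section~\ref{sec:env} describes the environment and chooses its parameters. The plug-in filter is analyzed in Appendix~\ref{app:plug}. The estimates used in Section~\ref{sec:env} are proved in Appendices~\ref{app:fold} and~\ref{app:stop}.

\section{Main results}\label{sec:main}
\subsection{Notations and setting}
Let $Q$ be a rate matrix on a finite set $\Omega$. Each vertex of the rooted binary tree has a state in $\Omega$. Given the state of a vertex, those of its two children are drawn independently from $P_t=e^{tQ}$. \emph{Reconstruction is possible at $t$} if there are two root states for which the total variation distance between the laws of generation $d$ does not tend to $0$ as $d\to\infty$. This distance is nonincreasing in $d$.

We also need an auxiliary process. An \emph{environment} consists of:
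\begin{enumerate}[-]
\item a finite set of \emph{types}, with an irreducible rate matrix $q$ that is reversible with respect to a measure $w$ with rational values;
\item a set of unordered pairs of types, called \emph{noisy};
\item rates $\nu_i,\eps_i\ge0$ for each type $i$, and a finite field $\F$.
\end{enumerate}
Let $H$ be the two-dimensional space of linear forms on $\F^2$. View the edges of the tree as segments of length $t$. Run the chain $q$ down from the root, independently after each branching. In type $i$, place \emph{noise marks} at rate $\nu_i$ and \emph{erasure marks} at rate $\eps_i$. Place also a noise mark at every jump across a noisy pair. Each noise mark carries an independent uniform line $D\subset H$.

Given subspaces of $H$ at some generation, we propagate them toward the root by the rules
\begin{equation}\label{eq:rules}
U\mapsto U\cap D\ \text{ at a noise mark},\qquad U\mapsto\{0\}\ \text{ at an erasure mark},\qquad (U_1,U_2)\mapsto U_1+U_2\ \text{ at a vertex}.
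\end{equation}
The \emph{rank} at a point is the dimension of its subspace. All our random subspaces have $\mathrm{GL}(H)$-invariant laws. Such a law is described by the pair
\[
x=(x_1,x_2)=\big(\P(\mathrm{rank}\ge1),\P(\mathrm{rank}=2)\big)\in\D:=\{0\le x_2\le x_1\le1\}.
\]
Inequalities between vectors, strict or not, hold in every coordinate. A scalar added to a vector is added to every coordinate, and $|\cdot|$ is the maximum norm.

One generation of \eqref{eq:rules} defines a continuous nondecreasing map $\Phi_t$ on families of such laws indexed by the types. Write $\Phi_{t,\xi}$ for the map obtained by adding $\xi$ to all the $\eps_i$. Consider the following assumptions.
\begin{itemize}
\item[{\bf [H1]}] The only fixed point of $\Phi_{t_1}$ is $0$.
\item[{\bf [H2]}] For some $\xi>0$, the map $\Phi_{t_2,2\xi}$ has a fixed point in which some type has rank $2$ with positive probability.
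\end{itemize}

\subsection{Preliminary results}
\begin{proposition}\label{prop:plug}
Assume that an environment satisfies {\bf [H1]} and {\bf [H2]}. Then there is a symmetric rate matrix $Q$ with positive off-diagonal entries for which reconstruction is impossible at $t_1$ and possible at $t_2$. Its spectral gap satisfies $2e^{-2\lambda t_1}<1$.
\end{proposition}

\begin{proposition}\label{prop:env}
There are an environment and lengths $0<t_1<t_2$ that satisfy {\bf [H1]} and {\bf [H2]}.
\end{proposition}

\subsection{Non-uniqueness of the threshold}
\begin{theorem}\label{th:main}
There are a finite set $\Omega$, a symmetric rate matrix $Q$ on $\Omega$ with positive off-diagonal entries, and lengths $0<t_1<t_2$ such that reconstruction on the binary tree is impossible at $t_1$ and possible at $t_2$.
\end{theorem}
\begin{proof}
Apply Proposition~\ref{prop:plug} to the environment of Proposition~\ref{prop:env}.
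\end{proof}

Reconstruction is always possible for small $t$ and impossible for large $t$. The answer therefore changes at least three times as $t$ grows.

The same holds for the cost of learning the tree. Consider a complete binary tree with $2^d$ leaves, whose leaf labelling is unknown. Its edges have a known length $t$, and the root state is stationary. We observe independent copies of the states at the leaves, called sites.

\begin{corollary}\label{cor:phylo}
For the matrix and the lengths of Theorem~\ref{th:main}, there are $\alpha,C>0$ such that the following holds as $d\to\infty$. At $t_1$, every estimator that uses at most $2^{\alpha d}$ sites recovers the tree with worst-case probability tending to $0$. At $t_2$, an estimator that uses $Cd$ sites recovers it with probability tending to $1$.
\end{corollary}
\begin{proof}
By \cite[Theorem 3]{MRS11}, the first conclusion holds whenever $Q$ is reversible with positive off-diagonal entries, reconstruction is impossible at $t$, and $2e^{-2\lambda t}<1$. Proposition~\ref{prop:plug} gives these conditions at $t_1$.

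At $t_2$ we proceed level by level, as in \cite{M04}. Let $\sigma_v$ be the state at $v$ and set
\[
u_v(i)=|\Omega|\,\P(\sigma_v=i\mid\text{leaves below }v)-1,\qquad \Sigma(i,j)=\E[u_v(i)u_v(j)].
\]
By Bayes' formula, $\E[u_v(j)\mid\sigma_v=i]=\Sigma(i,j)$. Take inner products under the uniform law. For distinct vertices $v,v'$ of the same height at distance $s$,
\[
\E\langle u_v,u_{v'}\rangle=\psi(s):=\frac1{|\Omega|}\sum_j\big\langle\Sigma(\cdot,j),P_s\Sigma(\cdot,j)\big\rangle .
\]
The columns of $\Sigma$ are centered. Since reconstruction is possible, the trace of $\Sigma$ is bounded below uniformly in the height. The spectral decomposition of $P_s$ then gives $\psi(2t_2)-\psi(s)\ge c>0$ for all $s\ge4t_2$, uniformly in the height.

By Hoeffding's inequality, with $Cd$ sites the empirical means of all the $O(4^d)$ variables $\langle u_v,u_{v'}\rangle$ are within $c/3$ of their expectations, with probability tending to $1$. Once the subtrees of a given height are known, their vectors $u_v$ can be computed. The sibling of $v$ is then the vertex $v'\ne v$ that maximizes the empirical mean.
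\end{proof}

\begin{remark}
Our set $\Omega$ is very large and $t_2-t_1$ is very small. We do not know whether the threshold is unique for every reversible model with four, or twenty, states.
\end{remark}

\section{A non-monotone environment}\label{sec:env}
\subsection{Description of the environment}
Consider first a single type, with noise rate $1$ and erasure rate $\eps$. When $|\F|\to\infty$, independent lines become distinct and the recursion tends to
\begin{equation}\label{eq:f}
f_{t,\eps}(a,b)=\big(2A-A^2,\ A^2+2\beta(1-A)\big),\qquad A=p(a+tb),\quad\beta=pb,\quad p=e^{-(1+\eps)t}.
\end{equation}
Here $(A,\beta)$ is the law of the rank at the top of an edge. For a finite field, the one-type map differs from \eqref{eq:f} by $O(|x|/|\F|)$ at $x$, and by $O(1/|\F|)$ in $C^2$ norm.

Let $t_c\in(\log2,1)$ solve $te^t=(3+2\sqrt2)(e^t-2)$, and put $f=f_{t_c,0}$. For a continuous map $g$ on a closed rectangle $\U$, define its \emph{margin}
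\[
\mu(g)=\max_{x\in\U}\ \min_{i=1,2}\ \big(g_i(x)-x_i\big).
\]
The margin is nondecreasing in $g$, and $\mu(g+\delta)=\mu(g)+\delta$ for scalars $\delta$.

\begin{lemma}\label{lem:fold}
The map $f$ has exactly two fixed points in $\D$, namely $0$ and an interior point $x_c$. There are a rectangle $\U$ around $x_c$ in the interior of $\D$, a neighborhood $\mathcal O$ of $0$ in $\D$ lying below every point of $\U$, and $\zeta,C>0$ with the following properties.
\begin{enumerate}[(i)]
\item $\mu(f)=0$. For $(t,\eps)$ near $(t_c,0)$, the derivatives of $f_{t,\eps}$ in $t$ and in $\eps$ lie between $-C$ and $-1/C$ on $\U$.
\item If $\|g-f\|_{C^2(\U)}\le\zeta$ and $\mu(g)\le0$, then $\{x\in\U:g(x)\ge x-\delta\}$ has diameter at most $C\sqrt\delta$, for every $\delta\in(0,1)$.
\item For $t$ near $t_c$ and $\delta\ge0$, if $x\in\mathcal O$ and $x\le f_{t,0}(x)+\delta$, then $|x|\le C\delta$.
\end{enumerate}
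\end{lemma}

We choose successively a small rational $\gamma>0$, a large integer $k$ and a large integer $n$. Set
\begin{gather*}
\Delta=\gamma^2,\qquad t_b=t_c-\sqrt\gamma,\qquad t_a=t_b-\Delta,\qquad M=\lceil1/\Delta\rceil,\qquad\ell_0=\lceil k(3M+1)t_b\rceil,\\
m=\ell_0+n,\qquad\ell=\ell_0+2n,\qquad\theta=1/\lceil n^{n/100}\rceil,\qquad h=\theta^3,\qquad\eta=\gamma k^\ell\theta^2,
\end{gather*}
and take $|\F|\ge n$. From now on $c,C>0$ are absolute constants. The symbols $o(\cdot)$ and $e^{O(n)}$ refer to $n\to\infty$ with $\gamma,k$ fixed, uniformly in the other parameters. Note that $\theta^ae^{O(n)}\to0$ for every $a>0$.

The types are $B=0$, the \emph{transit} types $1,\dots,\ell$, and $R=\ell+1$. The nonzero jump rates are
\[
q(i,i+1)=k,\quad q(i,i-1)=1\quad(1\le i\le\ell),\qquad q(B,1)=\gamma,\quad q(R,\ell)=\theta,\quad q(B,R)=\eta,\quad q(R,B)=h.
\]
They are reversible for $w_B=1$, $w_i=\gamma k^{i-1}$ and $w_R=\gamma k^\ell/\theta$. A jump between $B$ and $R$ is called a \emph{link}.

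Types $B$ and $R$ have noise rate $1$ and erasure rates $\eps_B,\eps_R\in[0,\gamma^{1/4}]$, to be chosen later. Transit types have zero noise and erasure rates. The noisy pairs are the $\{i,i+1\}$ with $i=\lfloor ks\rfloor$, where $s$ is an endpoint of one of the windows
\begin{equation}\label{eq:windows}
\big(3jt_b,\ 3jt_b+t_b/2\big),\qquad1\le j\le M .
\end{equation}

The mechanism is the following. A lineage that leaves $B$ drifts toward $R$ at an almost constant speed. Information comes back along it only if each window contains a branching. This often happens at $t_b$ and almost never at $t_a$, so $B$ does better with the longer edges. We tune $B$ so that it switches on abruptly between two nearby lengths. We tune $R$ so that it survives only with the help that $B$ provides through the links. If $R$ dies, then so does $B$. The noiseless types $\ell_0,\dots,\ell$ shield $B$ from small variations in the law of the rank at $R$.

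\subsection{Choice of the parameters}
Starting from a vertex, follow each lineage until its first later vertex of type $B$ or $R$, called a \emph{stop}. The resulting \emph{stopped tree} is almost surely finite, see Lemma~\ref{lem:size}. Put independent subspaces with law $x$ at the $R$-stops and law $z$ at the $B$-stops. Let $G_R(x,z)$ and $G_B(x,z)$ be the resulting laws at a starting vertex of type $R$ and of type $B$.

These maps are nondecreasing, and continuous in all their arguments and parameters. Unrolling the recursion shows that a fixed point of $\Phi_t$ restricts to a fixed point of $(G_R,G_B)$. Conversely, a fixed point of $(G_R,G_B)$ extends to one of $\Phi_t$ by applying the same construction to transit types. In particular, a fixed point of $\Phi_t$ that vanishes at $R$ and $B$ is zero.

\begin{lemma}\label{lem:stop}
Let $t\in[t_a,t_b]$. There is a map $G^\circ_{t,\eps_R}$ on $\U$, which does not depend on $\eps_B$, such that the following hold.
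\begin{enumerate}[(a)]
\item For $x,z\in\D$, we have $|G_R(x,z)-f_{t,\eps_R}(x)|=o(1)$ and $|G_B(x,z)-f_{t,\eps_B}(z)|\le C\gamma$. Moreover,
\[
G_R(x,z)\le f_{t,0}(x)+o(1)|x|+\theta e^{O(n)}|z|,\qquad G_B(x,z)\le f_{t,0}(z)+C\gamma|z|+e^{O(n)}|x|.
\]
\item $\|G^\circ_{t,\eps_R}-f_{t,\eps_R}\|_{C^2(\U)}=o(1)$. The map $G^\circ$ is $C$-Lipschitz in $(t,\eps_R)$ and decreases at rate at least $c$ in $\eps_R$. For $x\in\U$ and $z\in\D$,
\[
G^\circ_{t,\eps_R}(x)+chz_2-o(h)\le G_R(x,z)\le G^\circ_{t,\eps_R}(x)+Ch(z_1+\gamma).
\]
\item For $x,x'\in\U$, replacing $(x,\eps_R)$ by $(x',\eps_R')$ changes $G_B$ by at most
\[
\eta e^{O(n)}\big(|x-x'|+|\eps_R-\eps_R'|\big)+o(h).
\]
For $z\in\U$, $G_B(x,z)$ decreases at rate at least $c$ in $\eps_B$.
\item For $x,z\in\U$,
\[
G_B(x,z)\le f_{t_a,\eps_B+\gamma}(z)+\gamma^2\ \text{ if }t=t_a,\qquad G_B(x,z)\ge f_{t_b,\eps_B+\gamma}(z)+c\gamma\ \text{ if }t=t_b .
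\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:env}]
\emph{First step: tuning.} By Lemma~\ref{lem:fold}(i), for $t\in[t_a,t_b]$ the margin of $f_{t,\eps}$ is at least $c\sqrt\gamma$ at $\eps=0$ and at most $-c\gamma^{1/4}$ at $\eps=\gamma^{1/4}$. By Lemma~\ref{lem:stop}(b), there is therefore a unique $\eps_R(t)$ such that
\[
\mu\big(G^\circ_{t,\eps_R(t)}\big)=-\sqrt\gamma\,h ,
\]
and $t\mapsto\eps_R(t)$ is $C$-Lipschitz. Let $x(t)\in\U$ attain this margin. By (a) and (c), there is a unique $\eps_B(t)$ such that $\mu(G_B(x(t),\cdot))=0$ for the parameters $(t,\eps_R(t),\eps_B(t))$.

The first bound of (d) gives $\mu(f_{t_a,\eps_B(t_a)+\gamma})\ge-\gamma^2$. Hence $\mu(f_{t_b,\eps+\gamma})\ge-C\gamma^2$ for every $\eps\le\eps_B(t_a)+\Delta$. For these $\eps$, the second bound of (d) makes the margin of $G_B(x(t_b),\cdot)$ positive at $t_b$. Thus
\[
\eps_B(t_b)-\eps_B(t_a)\ge\Delta=t_b-t_a .
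\]
Cut $[t_a,t_b]$ into equal intervals whose length lies in $[\gamma h/2,\gamma h]$. One of them, $[t_1,t_2]$, satisfies $\eps_B(t_2)-\eps_B(t_1)\ge\gamma h/2$. We fix
\[
\eps_R=\eps_R(t_1),\qquad\eps_B=\big(\eps_B(t_1)+\eps_B(t_2)\big)/2 .
\]

The three maps $G^\circ_{t_1,\eps_R}$, $G^\circ_{t_2,\eps_R}$ and $G^\circ_{t_2,\eps_R(t_2)}$ are within $C\gamma h$ of one another. Let
\[
\mathcal S=\{x\in\U:G^\circ_{t_1,\eps_R}(x)\ge x-C_0h\}.
\]
For a large enough absolute constant $C_0$, this set contains $x(t_1)$ and $x(t_2)$. By (b), it also contains every $x\in\U$ such that $G_R(x,z)\ge x$ for some $z$, at $t_1$ or at $t_2$.

By Lemma~\ref{lem:fold}(ii), $\mathcal S$ has diameter at most $C\sqrt h$. Since $\eta e^{O(n)}\sqrt h=\theta^{7/2}e^{O(n)}=o(h)$, part (c) shows that, at each of the two lengths, the maps $G_B(x,\cdot)$ with $x\in\mathcal S$ are within $o(h)$ of one another. It also shows that, for every $x\in\mathcal S$,
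\begin{equation}\label{eq:switch}
\mu\big(G_B(x,\cdot)\big)\le-c\gamma h\ \text{ at }t_1,\qquad\mu\big(G_B(x,\cdot)\big)\ge c\gamma h\ \text{ at }t_2 .
\end{equation}

\emph{Second step: survival at $t_2$.} By \eqref{eq:switch}, there is $z^+\in\U$ such that $G_B(x,z^+)>z^+$ for all $x\in\mathcal S$. Since $z^+_2\ge c$, part (b) gives
\[
\mu\big(G_R(\cdot,z^+)\big)\ge(c-\sqrt\gamma-C\gamma)h-o(h)>0 .
\]
Thus some $x^+\in\U$ satisfies $G_R(x^+,z^+)>x^+$, and $x^+\in\mathcal S$. Both strict inequalities at $(x^+,z^+)$ persist when a small rate $2\xi$ is added to all the erasure rates. The iterates of $(x^+,z^+)$ then increase to a fixed point, which proves {\bf [H2]}.

\emph{Last step: extinction at $t_1$.} Let $(x,z)$ be a fixed point of $(G_R,G_B)$. By (a), both $|f(x)-x|$ and $|f(z)-z|$ are at most $C\gamma^{1/4}$. By compactness, each of $x$ and $z$ lies in $\mathcal O\cup\U$.

If $x\in\U$, then $x\in\mathcal S$. If $x\in\mathcal O$, then $x\le x(t_1)$. In both cases \eqref{eq:switch} and monotonicity give $\mu(G_B(x,\cdot))<0$, so that $z\in\mathcal O$. By (a) and Lemma~\ref{lem:fold}(iii), $|z|\le C\gamma$. Part (b) now gives
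\[
\mu\big(G_R(\cdot,z)\big)\le(-\sqrt\gamma+C\gamma)h<0 ,
\]
so that $x\in\mathcal O$ as well. Finally, the last two bounds of (a) and Lemma~\ref{lem:fold}(iii) yield
\[
|x|\le\theta e^{O(n)}|z|,\qquad|z|\le C\gamma|z|+e^{O(n)}|x|\le(C\gamma+o(1))|z| .
\]
Hence $x=z=0$, which proves {\bf [H1]}.
\end{proof}

\appendix
\section{Control of the plug-in filter -- Proof of Proposition~\ref{prop:plug}}\label{app:plug}
The environment is fixed in this appendix. We choose integers $L,N,\Lambda,K$, a finite group $\Gamma$ and a rate $\kappa>0$, in this order.

\subsection*{The rate matrix}
Scale $w$ so that its values are integers. A \emph{system} has $w_i$ slots of type $i$, and one of its slots is singled out as the \emph{probe}. We take $N$ systems. Let $V=\F^\Gamma$. Each slot holds a \emph{packet} in $V^2$, and $\Omega$ is the set of all such configurations.

A form $\varphi\in H$ maps $V^2$ to $V$. The group $\Gamma$ acts on $V$ by translating the coordinates, and this action commutes with the forms. To \emph{refresh a packet given $D$} is to redraw it uniformly among the packets on which the forms of $D$ take the same values. Each system undergoes the following operations.
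\begin{enumerate}[-]
\item Two slots of types $i\ne j$ exchange their packets at rate $q(i,j)/w_j=q(j,i)/w_i$. If $\{i,j\}$ is noisy, both packets are also refreshed, independently, given the same uniform line $D$.
\item A packet in a slot of type $i$ is refreshed given a uniform line at rate $\nu_i$. It is redrawn uniformly in $V^2$ at rate $\eps_i$.
\end{enumerate}
Once its slots and its line are specified, each operation is a symmetric stochastic matrix. Split each of them into $K$ \emph{letters}, which share its rate equally.

Consider the free product of copies of $\mathbb Z/2\mathbb Z$ indexed by the letters. Its elements are the reduced words, those in which consecutive letters differ. This group is residually finite \cite{Gr}. It therefore has arbitrarily large finite quotients $\Gamma$ in which the reduced words of length at most $\Lambda$ have distinct images. We take such a $\Gamma$.

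When a letter occurs, its operation is performed, and its image in $\Gamma$ acts on \emph{all} the packets of all the systems. The image is an involution that commutes with the operation. Hence the resulting rate matrix $Q_0$ is symmetric. Let $Q$ be obtained by adding a \emph{global refresh}, which redraws the whole configuration uniformly at rate $\kappa$. Then $Q$ is symmetric and has positive off-diagonal entries.

\subsection*{Non-reconstruction at $t_1$}
Reveal the letters and the global refreshes on the whole tree. They are independent of the root state. Given them, the descendants of distinct root packets evolve independently. The types and the marks met by the descendants of one packet have the law of the environment, a global refresh being an additional erasure.

Start \eqref{eq:rules} from $H$ at generation $d$. At any point, the likelihood of the observed descendants of a packet is proportional to the indicator that the forms of $U$ take prescribed values on this packet. This follows by induction. At a vertex the indicators are multiplied. Averaging over a refresh given $D$ keeps exactly the constraints in $U\cap D$. An element of $\Gamma$ only changes the prescribed values. These values can thus be computed from the letters and the observations.

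If all the root packets have rank $0$, the likelihood does not depend on the root state. The iterates of $\Phi_{t_1}$ from full rank decrease to a fixed point, which is $0$ by {\bf [H1]}. The probability that some root packet has positive rank therefore tends to $0$, and reconstruction is impossible.

The argument also applies to $Q_0$. By the Kesten--Stigum bound, the spectral gap $\lambda_0$ of $Q_0$ satisfies $2e^{-2\lambda_0t_1}\le1$. As $\lambda=\lambda_0+\kappa$, we get $2e^{-2\lambda t_1}<1$.

\subsection*{Forgetting}
From now on $t=t_2$. Let $x^\star$ be the fixed point of {\bf [H2]}. If a type has rank $2$ with positive probability, so has every neighboring type. Indeed, both child edges may contain just the corresponding jump, with distinct lines if the jump is noisy. By irreducibility, $x^\star>0$.

An additional erasure rate $\xi$ cuts both child edges with positive probability, so that $\Phi_{t,\xi}(x^\star)>\Phi_{t,2\xi}(x^\star)=x^\star$. Choose $L\ge4$ such that
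\begin{equation}\label{eq:L}
\Phi_{t,\xi}(x^\star)\ge x^\star+8e^{-\xi tL}.
\end{equation}

Take $d=1+JL$, and measure heights from generation $d$. For each slot at each vertex whose height is a multiple of $L$, we define a subspace $U^\star$. It depends only on the letters below the vertex, and global refreshes are ignored. At height $0$, set $U^\star=H$. Higher up, choose at most four of the descendants at depth $L$, give them $\{0\}$, give the others their subspaces $U^\star$, and apply \eqref{eq:rules}. Let $U^\star$ be the intersection of the results over all such choices.

\begin{lemma}\label{lem:robust}
At every height, the law of $U^\star$ in a slot of type $i$ is at least $x^\star_i$.
\end{lemma}
\begin{proof}
Argue by induction. Since $\dim H=2$, the intersection is attained by at most two choices, which involve at most eight descendants. Add independent erasure marks at rate $\xi$ to the $L$ generations. With probability at least $1-8e^{-\xi tL}$, they cut the paths to all these descendants. On this event, the subspace computed with the added marks and with all the descendants is contained in $U^\star$. Its law is at least $\Phi_{t,\xi}^L(x^\star)\ge\Phi_{t,\xi}(x^\star)$. Conclude by \eqref{eq:L}.
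\end{proof}

\subsection*{The plug-in filter}
Call \emph{stations} the vertices of height $1+jL$, $0\le j\le J$. For $j\ge1$, the \emph{inputs} of a station $v$ are the $2^L$ stations at depth $L$ below it. The children of the inputs are its \emph{ports}, and the edges between $v$ and its ports form its \emph{block}.

A \emph{claim} at a vertex specifies a slot, a form, and a value of this form on the packet in that slot. Each station produces claims at its two children, using only the observations below it. It is \emph{good} if all its claims are true and they cover every form of $U^\star$, in every slot of both children. Stations of height $1$ report the observations, and are good.

Let $v$ be a higher station and $S$ a set of one or two of its inputs. The procedure $\mathcal A_S$ discards the ports below $S$ and takes three steps. It returns nothing if a step cannot be carried out.
\begin{enumerate}[{\bf [Step 1]}]
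\item For each pair $y,y'$ of remaining ports, find a system whose probe packet is determined by the claims at both ports, and a reduced word of length at most $\Lambda$ that maps the first packet to the second. Take this word as the list of letters on the path from $y$ to $y'$.
\item Take the letters between $y$ and the median of $y,y',y''$ to be the common initial part of the lists from $y$ to $y'$ and from $y$ to $y''$. This assigns letters to each segment of the subtree spanned by the remaining ports. As $L\ge4$, both children of $v$ are branch points of this subtree.
\item Propagate the claims from the remaining ports to the children of $v$ by \eqref{eq:rules}, with the estimated letters.
\end{enumerate}
The station outputs a claim if there is an input $i$ such that $\mathcal A_{\{i,i'\}}$ returns this claim for every input $i'$.

Call a configuration \emph{generic} if its packets have trivial stabilizers and lie in distinct $\Gamma$-orbits. Consider three events on the block of $v$.
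\begin{enumerate}[$E_1$:]
\item The block contains no global refresh and at most $\Lambda$ letters, all distinct.
\item Some system undergoes no operation in the block, and its probe has $U^\star=H$ at every port.
\item Every packet that is refreshed or redrawn in the block gets a trivial stabilizer and an orbit not met earlier in the block. Here the occurrences of letters are ordered in any way compatible with descent.
\end{enumerate}

\begin{lemma}\label{lem:good}
Assume that the state at $v$ is generic and that $E_1,E_2,E_3$ hold. Then all the states in the block are generic. If at most one input is not good, then $v$ is good.
\end{lemma}
\begin{proof}
Exchanges and the action of $\Gamma$ preserve genericity, and so do refreshes on $E_3$. This proves the first statement.

Suppose that $\mathcal A_S$ uses only good inputs. By $E_2$, Step 1 finds a word for every pair of ports. By $E_3$, two packets of the block that lie in the same orbit are copies of one packet, with no refresh in between. The true word then maps one to the other. The stabilizer is trivial, and words of length at most $\Lambda$ have distinct images, so the word found is the true one. The letters being distinct, Step 2 is correct. Thus $\mathcal A_S$ returns true claims. They cover $U^\star$, because at most four ports were discarded.

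Let $i^\star$ be an input such that all the others are good. Every claim output by $v$ is returned by some $\mathcal A_{\{i,i^\star\}}$, and is therefore true. Every true claim on a form of $U^\star$ is returned by all the $\mathcal A_{\{i^\star,i'\}}$, and is therefore output.
\end{proof}

\subsection*{Reconstruction at $t_2$}
Put $\delta=4^{-L-1}$. The letters of distinct systems are independent. By Lemma~\ref{lem:robust}, each system fulfills the condition of $E_2$ with a probability that is bounded below independently of the height. Choose $N$ such that $\P(E_2^c)\le\delta/4$.

The number of letters in a block is Poisson, with a mean that does not depend on $K$ or $\Gamma$. Choose $\Lambda$, and then $K$, such that the conditions on letters in $E_1$ fail with probability at most $\delta/4$.

A refreshed or redrawn packet has a linear form whose value is uniform on $V$. It lies in a given orbit with probability at most $|\Gamma|\,|\F|^{-|\Gamma|}$. It has a nontrivial stabilizer with probability at most $|\Gamma|\,|\F|^{-|\Gamma|/2}$. For $\Gamma$ large, we thus have $\P(E_1\cap E_3^c)\le\delta/4$, whatever the state at $v$. Finally, choose $\kappa$ such that a block contains a global refresh with probability at most $\delta/4$.

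Let $p_j$ be the largest probability, over generic states at a station of height $1+jL$, that this station is not good. Given their states, the inputs of a station behave independently. Lemma~\ref{lem:good} gives
\[
p_0=0,\qquad p_{j+1}\le\delta+\tfrac12\,4^Lp_j^2 .
\]
By induction, $p_j\le2\delta$ for all $j$.

For $\Gamma$ large, there are two generic states $\sigma,\sigma'$ whose packets lie in disjoint sets of orbits. Consider the event that the claims of the root determine a packet lying in the orbit of a packet of $\sigma$. This event depends only on generation $d$.

Under $\sigma$, it occurs when the root is good and $E_1,E_2$ hold, since the probe of the system given by $E_2$ then has $U^\star=H$ at both children. Its probability is at least $1-3\delta$. Under $\sigma'$, it requires either that the root is not good, or that a packet drawn on the first two edges falls in an orbit of $\sigma$. For $\Gamma$ large and $\kappa$ small, its probability is at most $3\delta$. The total variation distance is therefore at least $1-6\delta$ for every $J\ge1$, and reconstruction is possible at $t_2$. \qed

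\section{The one-type recursion -- Proof of Lemma~\ref{lem:fold}}\label{app:fold}
Take $t=t_c$ and $\eps=0$, and put $s=e^t-2\in(0,1)$. The equation $a=f_1(a,b)$ reads $a=2A-A^2$. Together with $A=p(a+tb)$, it gives $b=(sA+A^2)/t$, which increases with $A$. Along this curve,
\begin{equation}\label{eq:F}
F(b):=f_2(a,b)-b=A^2-(s+2A)\beta=-\frac{A\,(\sqrt2A-s)^2}{te^t},
\end{equation}
where we used $te^t=(3+2\sqrt2)s$. The fixed points thus correspond to $A=0$ and $A=s/\sqrt2$. At the second one, $x_c=(a_c,b_c)$, we have $F''(b_c)<0$ and $0<\beta<A<1$. Hence $0<b_c<a_c<1$.

Near $x_c$,
\[
\partial_af_1=2p(1-A)<1,\qquad\partial_af_2=2p(A-\beta)>0 .
\]
Choose $\U=I'\times I$ small, with $I$ short relative to $I'$. If $g$ is close to $f$ in $C^2(\U)$, then for each $b\in I$ the equation $g_1(a,b)=a$ has a unique solution $a_g(b)$, which is interior to $I'$. The function $a_g$ is $C$-Lipschitz, and $F_g(b)=g_2(a_g(b),b)-b$ satisfies $F_g''\le-c$.

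We claim that $\mu(g)>0$ if and only if $\max F_g>0$. If $g(a,b)>(a,b)$, then $a<a_g(b)$, and so $F_g(b)>0$. Conversely, if $F_g(b)>0$, then $g(a,b)>(a,b)$ for $a$ slightly below $a_g(b)$. With \eqref{eq:F} and $f(x_c)=x_c$, this gives $\mu(f)=0$.

Near $x_c$, the expression \eqref{eq:f} has nonnegative derivatives in $\beta$ and positive derivatives in $A$. Both $A$ and $\beta$ have negative derivatives in $t$ and in $\eps$. This completes (i).

For (ii), we have $F_g\le0$. Suppose that $g(a,b)\ge(a,b)-\delta$. The first coordinate gives $a\le a_g(b)+C\delta$, and the second one then gives $F_g(b)\ge-C\delta$. By strong concavity, $b$ lies in a fixed interval of length $C\sqrt\delta$. If $a<a_g(b)$, then
\[
-\delta\le g_2(a,b)-b\le F_g(b)-c\,(a_g(b)-a).
\]
Thus $|a-a_g(b)|\le C\delta$ in all cases, and (ii) follows.

For (iii), note that $f_{t,0}(a,b)\le\big(2p(a+tb),\,2pb+Ca^2\big)$, with $2p$ bounded away from $1$. The assumption gives $b\le C(a^2+\delta)$ and $a\le C(b+\delta)$. These imply $a\le C\delta$ when $a$ is small. \qed

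\section{Control of the stopped recursions -- Proof of Lemma~\ref{lem:stop}}\label{app:stop}
\subsection*{Preliminary lemmas}
The next two lemmas hold for a stopped tree started at any point of an edge. They are uniform in the time remaining before the next vertex. Recall that $t\in[1/2,1]$.

\begin{lemma}\label{lem:size}
For any starting type, the number $\N$ of edges of the stopped tree satisfies $\E\N^2\le C2^\ell=e^{O(n)}$. The expected number of $B$-stops is at most $C$.
\end{lemma}
\begin{proof}
Let $(\tau_s)$ be the type chain. Put $Y(i)=2^{-i}$, and let $W$ equal $Y$ on transit types and $0$ on $\{B,R\}$. For large $n$ we have $h2^{\ell+1}\le1$, and a direct computation gives
\[
qY\le2Y,\qquad qW\le-(k/2-1)W+2Y .
\]
The first inequality yields $\E_iY(\tau_s)\le e^2Y(i)$ for $s\le1$. For $k$ larger than an absolute constant, the second one then yields
\[
\E_iW(\tau_t)\le\Big(e^{-(k/2-1)t}+\frac{2e^2}{k/2-1}\Big)Y(i)\le\frac{Y(i)}{16}.
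\]
Iterate this bound along a lineage. Its first $j$ vertices are all in transit with probability at most $C2^\ell16^{-j}$. Since $Y(B)=1\ge Y$, it ends in a $B$-stop at its $(j+1)$th vertex with probability at most $C16^{-j}$.

Summing over the $O(2^j)$ lineages and over $j$ proves the second claim. For the first one, the number of transit vertices of the stopped tree at depth $j$ has $\mathrm L^2$ norm at most $C2^j(2^\ell16^{-j})^{1/2}$. These bounds sum to $C2^{\ell/2}$.
\end{proof}

\begin{lemma}\label{lem:shield}
Let $x\in\U$ and $z\in\D$. At a point of type $m$, the rank is $2$ with probability at least $1-n^{-n/3}$.
\end{lemma}
\begin{proof}
Let $j=\lceil\sqrt n\rceil$. The number of jumps in transit along a lineage, up to its $(j+1)$th vertex, is dominated by a Poisson variable of mean $(k+1)(j+1)$. Except with probability $n^{-n/2}e^{O(n)}$, all $2^j$ such lineages make fewer than $n$ jumps. They then stay strictly between $\ell_0$ and $\ell$, and meet no mark.

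From each of their $2^j$ endpoints, follow one lineage further. With probability at least $c$, it reaches $R$ before $\ell_0$, meets no jump or mark from then until the next vertex, and finds rank $2$ at this stop. These trials are independent, and one success gives rank $2$ at the starting point. The probability of failure is at most $n^{-n/2}e^{O(n)}+(1-c)^{2^j}$.
\end{proof}

Define $\widetilde G_R$ and $\widetilde G_B$ like $G_R$ and $G_B$, except that each lineage is cut at its first visit to $m$ and receives rank $2$ there. Each edge contains at most one such visit. By the strong Markov property and the two lemmas, for $x\in\U$,
\begin{equation}\label{eq:cut}
|G_R-\widetilde G_R|+|G_B-\widetilde G_B|\le e^{O(n)}n^{-n/3}=o(h).
\end{equation}
After this cut, a lineage can pass between $B$ and $R$ only through a link. Let $G^\circ$ be obtained from $\widetilde G_R$ by treating links as erasure marks. It involves neither $z$ nor $\eps_B$.

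We couple different values of the parameters in the usual way, with common Poisson clocks and maximally coupled stops. A change of $t$ is treated as a rescaling of all the rates. Two coupled constructions can differ only if a stop differs or an additional clock rings on the stopped tree. With Lemma~\ref{lem:size}, this gives the continuity used in Section~\ref{sec:env}, including continuity in an added erasure rate.

We also use the following observation. With probability at least $c$, the second edge below the starting vertex begins with two noise marks that have distinct lines. We then say that it is \emph{blocked}, and the rank at the vertex is the rank at the top of the first edge.

\subsection*{Proof of (a)}
The type leaves $R$ on the first two edges with probability $O(\theta)$, and it leaves $B$ with probability at most $C\gamma$. Otherwise the construction is that of a single type. This proves the first two bounds.

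Treating these exits as erasures gives a law that is at most $f_{t,0}$, up to the error due to the finite field. The true rank can be larger only if some stop below an exit has positive rank. By Lemma~\ref{lem:size}, given an exit, this has probability at most $C|z|+e^{O(n)}|x|$. The last two bounds follow.

\subsection*{Proof of (b)}
Given the types and the marks, the law at the starting vertex is affine in the law of each stop. Its derivatives in $x$ up to order two are thus bounded by $C\N^2$. The event of an exit from $R$ contributes $\theta e^{O(n)}=o(1)$ in $C^2$ norm, which proves the first assertion.

Before an exit, the clocks have total rate at most $C$. After an exit, which has probability $O(\theta)$, their total rate integrated over the stopped tree has mean $e^{O(n)}$. The coupling therefore gives the Lipschitz constant $C+\theta e^{O(n)}$.

Increase $\eps_R$ by $u$. With probability at least $cu$, the second edge is blocked, the first edge contains one additional erasure and nothing else, and its stop has rank $2$. The rank then drops from $2$ to $0$. As erasures never increase the rank, both coordinates decrease by at least $cu$.

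We have $\widetilde G_R\ge G^\circ$. With probability at least $chz_2$, the second edge is blocked, the first edge contains one link and nothing else, and its $B$-stop has rank $2$. The rank is then $2$ for $\widetilde G_R$ and $0$ for $G^\circ$. With \eqref{eq:cut}, this proves the lower bound.

Conversely, the two ranks differ only if a link carries a positive rank. A link that follows an excursion in transit occurs with probability $\theta he^{O(n)}=o(h)$. A link that is the first exit from $R$ on one of the first two edges occurs with probability at most $2h$. Its rank is positive only if the lineage leaves $B$ before the next vertex, or if the $B$-stop has positive rank. This has conditional probability at most $\gamma+\eta+z_1$. With \eqref{eq:cut}, the upper bound follows.

\subsection*{Proof of (c)}
In $\widetilde G_B$, the parameters $x$ and $\eps_R$ act only below a link. The expected number of links that are the first on their lineage is at most $\eta\,\E\N$. Below each of them, the coupling fails with probability at most $e^{O(n)}(|x-x'|+|\eps_R-\eps_R'|)$. Conclude by \eqref{eq:cut}. The decrease in $\eps_B$ is proved as the decrease in $\eps_R$ in (b).

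\subsection*{Proof of (d)}
By \eqref{eq:cut}, we may work with $\widetilde G_B$. Treating the jumps from $B$ to $1$ on the first two edges as erasures gives $f_{t,\eps_B+\gamma}(z)+o(1)$. It remains to find the rank at the point of such a jump. Measure time from this point, and let $\rho\in(0,t)$ be the time to the next vertex. The vertices below it occur at the times $\rho+it$, $i\ge0$.

Fix $\gamma$ and let $k\to\infty$, with $n\ge k$. The number of lineages up to time $(3M+1)t_b$ is bounded. With probability tending to $1$, the following all hold:
\begin{enumerate}[-]
\item on each of these lineages, the type at time $s$ divided by $k$ is uniformly close to $s$, and the type never returns to $B$;
\item each lineage crosses each noisy pair exactly once, at a time close to the corresponding endpoint in \eqref{eq:windows};
\item all these noise marks have distinct lines;
\item each lineage has a continuation that reaches $m$ without meeting another mark.
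\end{enumerate}

Let $t=t_b$ and $\rho<t_b/2$. Then every window contains a vertex, and there is a vertex between consecutive windows and before the first one. Going up through a window, rank $2$ becomes rank $1$ on each of the two child edges, and rank $2$ again at the vertex. The upper mark reduces it to $1$, and the next vertex restores rank $2$. Thus the rank at the jump is $2$ with probability tending to $1$.

With probability at least $c\gamma$, the second edge is blocked, and the first event on the first edge is such a jump with $\rho<t_b/2$. By dominated convergence, we gain at least $c\gamma$ in both coordinates for large $k$. This proves the bound at $t_b$.

Let $t=t_a=t_b-\Delta$. Modulo $t_a$, the $j$th window starts at time $3j\Delta-\rho$ after a vertex. As $j$ runs from $1$ to $M$, these values go around the whole circle in steps of $3\Delta$. Since $t_a-t_b/2>3\Delta$, one of them lies in $(0,t_a-t_b/2)$. The corresponding window is contained in the interior of an edge, on every lineage. Two noise marks with distinct lines on one edge give rank $0$. Thus, for every $\rho$, the rank at the jump is $0$ with probability tending to $1$. By dominated convergence, these jumps contribute at most $\gamma^2/2$ for large $k$, which proves the bound at $t_a$. \qed

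\begin{thebibliography}{99}
\bibitem{BRZ} P. M. Bleher, J. Ruiz, and V. A. Zagrebnov. On the purity of the limiting Gibbs state for the Ising model on the Bethe lattice. \emph{J. Stat. Phys.}, 79:473--482, 1995.
\bibitem{DMR} C. Daskalakis, E. Mossel, and S. Roch. Evolutionary trees and the Ising model on the Bethe lattice: a proof of Steel's conjecture. \emph{Probab. Theory Related Fields}, 149:149--189, 2011.
\bibitem{DGL} Y. De Castro, \'E. Gassiat, and S. Le Corff. Consistent estimation of the filtering and marginal smoothing distributions in nonparametric hidden Markov models. arXiv:1507.06510, 2015.
\bibitem{DR} B. Derrida and M. Retaux. The depinning transition in presence of disorder: a toy model. \emph{J. Stat. Phys.}, 156:268--290, 2014.
\bibitem{EKPS} W. Evans, C. Kenyon, Y. Peres, and L. J. Schulman. Broadcasting on trees and the Ising model. \emph{Ann. Appl. Probab.}, 10:410--433, 2000.
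\bibitem{Gr} K. W. Gruenberg. Residual properties of infinite soluble groups. \emph{Proc. London Math. Soc. (3)}, 7:29--62, 1957.
\bibitem{JM} S. Janson and E. Mossel. Robust reconstruction on trees is determined by the second eigenvalue. \emph{Ann. Probab.}, 32:2630--2649, 2004.
\bibitem{KS} H. Kesten and B. P. Stigum. Additional limit theorems for indecomposable multidimensional Galton--Watson processes. \emph{Ann. Math. Statist.}, 37:1463--1481, 1966.
\bibitem{MMS} A. Moitra, E. Mossel, and C. Sandon. Parallels between phase transitions and circuit complexity? In \emph{Conference on Learning Theory}, 2020.
\bibitem{M01} E. Mossel. Reconstruction on trees: beating the second eigenvalue. \emph{Ann. Appl. Probab.}, 11:285--300, 2001.
\bibitem{M04} E. Mossel. Phase transitions in phylogeny. \emph{Trans. Amer. Math. Soc.}, 356:2379--2404, 2004.
\bibitem{MP} E. Mossel and Y. Peres. Information flow on trees. \emph{Ann. Appl. Probab.}, 13:817--844, 2003.
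\bibitem{MRS11} E. Mossel, S. Roch, and A. Sly. On the inference of large phylogenies with long branches: how long is too long? \emph{Bull. Math. Biol.}, 73:1627--1644, 2011. Numbering as in arXiv:1001.3480.
\bibitem{MRS13} E. Mossel, S. Roch, and A. Sly. Robust estimation of latent tree graphical models: inferring hidden states with inexact parameters. \emph{IEEE Trans. Inform. Theory}, 59:4357--4373, 2013.
\bibitem{O3} OpenAI. The exact reconstruction threshold for the three-state symmetric channel. Preprint, github.com/openai/math, 2026.
\bibitem{O4} OpenAI. The reconstruction threshold for the ferromagnetic four-state Potts model. Preprint, github.com/openai/math, 2026.
\bibitem{Sly} A. Sly. Reconstruction for the Potts model. \emph{Ann. Probab.}, 39:1365--1406, 2011.
\end{thebibliography}
\end{document}
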